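\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Matrix Products and a Short Proof of Trace Reconstruction\\ from Composite Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trace reconstruction asks us to recover a string of $n$ bits from independent noisy copies.
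Rubinstein showed that $\exp(\wt O(n^{1/5}))$ time and copies suffice when the noise is any composition of insertion, deletion and bit-flip channels.
His proof combines a quasi-probability simulation, a theorem of Chase on sparse polynomials, and linear programming.

We give a short, self-contained proof that uses none of the three.
If a string is encoded as a product of matrices, then each channel is inverted exactly by a one-line change of the matrices.
One lemma on Chebyshev polynomials then isolates a single position of the input, and the same lemma handles high deletion rates.
The algorithm reads off each bit by comparing an explicit empirical average with a threshold.
Its time and sample complexity is $\exp(O(n^{1/5}\log^2 n))$.
\end{abstract}

\section{Introduction}

\subsection{The Trace Reconstruction Problem}

An unknown string $x\in\bits^n$ is sent repeatedly through a noisy channel, and we wish to recover it from the outputs, which are called \emph{traces}.
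We consider three basic channels, each acting independently on every bit of its input.
The \emph{deletion channel} removes the bit with probability $\delta<1$.
The \emph{insertion channel} with parameter $\eta<1$ places $j\ge0$ independent uniform bits in front of it with probability $(1-\eta)\eta^j$.
The \emph{symmetry channel} flips it with probability $\sigma\ne1/2$.

The problem has been studied since the work of Batu et al.~\cite{BKKM}.
For the deletion channel, Holenstein et al.~\cite{HMPW} showed that $\exp(\wt O(n^{1/2}))$ traces suffice in the worst case.
De, O'Donnell and Servedio~\cite{DOS} and Nazarov and Peres~\cite{NP} reduced this to $\exp(O(n^{1/3}))$, and Chase~\cite{Chase} reduced it to $\exp(O(n^{1/5}\log^5n))$.
Rubinstein extended Chase's sample bound to insertions~\cite{Rub23}.
He then obtained $\exp(\wt O(n^{1/5}))$ time and samples for arbitrary compositions of the three channels~\cite[Theorem~1.1]{Rub24}.

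Recently, Burudgunte, Valiant and Wang~\cite{BVW} proved a quasipolynomial sample bound, and a preprint of OpenAI~\cite{OAI} gives quasipolynomial time as well.
These bounds are far stronger, but they are stated for the deletion channel alone and rest on long multiscale arguments.

Our purpose is to give an elementary proof of Rubinstein's theorem, in the following form.

\begin{theorem}[Main Result]\label{thm:main}
Let $\mcC=\mcC_L\circ\cdots\circ\mcC_1$ be any composition of insertion, deletion and symmetry channels.
There is an algorithm that recovers every $x\in\bits^n$ from independent traces $\mcC(x)$ with probability $1-O(1/n)$, and whose runtime and sample complexity are $\exp(O(n^{1/5}\log^2n))$.
\end{theorem}

\begin{remark}
As in~\cite{Rub24}, the channel is fixed and known, and implied constants may depend on it.
When counting bit operations, we assume that its parameters are available to $\poly(n)$ digits.
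\end{remark}

\paragraph{Population Recovery}
In this variant~\cite{BCFSS}, every trace comes from a fresh string drawn from an unknown distribution.
Theorem~1.2 of~\cite{Rub24} follows from our method in a few lines.

\begin{theorem}[Population Recovery]\label{thm:pop}
For $\mcC$ as above, any distribution on $\bits^n$ can be learned with high probability, to within total variation distance $\varepsilon$, from $\exp(O(n))\,\varepsilon^{-2}$ traces.
\end{theorem}

\subsection{Inverting a Channel on Matrix Products}

Given a pair $A=(A_0,A_1)$ of square complex matrices and a string $u=u_1\cdots u_\ell$, write
\[
A(u)=A_{u_1}A_{u_2}\cdots A_{u_\ell},
\]
where the empty product is $I$.
Two examples show how we use this notation.

\paragraph{Example 1: Undoing Deletions}
Deleting a bit replaces its factor by $I$.
By independence, a deletion trace $\wt x$ satisfies $\E A(\wt x)=B(x)$, where $B_b=\delta I+(1-\delta)A_b$.
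So to estimate a product $B(x)$ of our choice without bias, we set $A_b=(B_b-\delta I)/(1-\delta)$ and compute $A(\wt x)$.
The estimator is again a matrix product, so the step can be repeated for another channel.

\paragraph{Example 2: Mean-Based Statistics}
If $B_b=\left(\begin{smallmatrix}z&b\\0&1\end{smallmatrix}\right)$, then the upper right entry of $B(x)$ is $\sum_l x_lz^{l-1}$, and Example~1 becomes the basic identity of~\cite{DOS,NP}.
Larger matrices will count occurrences of a longer pattern.

\paragraph{Relation to Earlier Proofs}
Several ingredients are borrowed.
The use of Robson's aperiodic markers~\cite{Robson} and the choice of scales are due to Chase~\cite{Chase}.
Counting subsequences by their number of gaps, and extrapolating in the gap variable, is due to Chen et al.~\cite{CDLSS}; Chase's paper uses a related argument of Narayanan.
Recovering one bit at a time goes back at least to~\cite{HMPW}, and damped sums anchored at the first unknown bit also appear in~\cite{OAI}.
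Inverting a composite channel one factor at a time is the strategy of~\cite{Rub24}.
Triangular matrices are a standard way to count subsequences (see, e.g.,~\cite{MSSY}).
Finally, Lemma~\ref{lem:arc} is a discrete version of Carleman's extrapolation formula~\cite{Aiz}, built from Dolph's Chebyshev window~\cite{Dolph}.
It plays the role that lower bounds on arcs, in the style of Borwein and Erd\'elyi~\cite{BE}, play in earlier work.

The simplification comes from two lemmas.
Lemma~\ref{lem:invert} replaces the quasi-probability sampling of~\cite{Rub24}, its truncation analysis, and the tracking of positions through the channel.
Lemma~\ref{lem:arc} replaces Chase's polynomial theorem, the linear programs, and the separate treatment of $\delta\ge1/2$.
No result from the works above is assumed.

\subsection{Organization of the Paper}
Section~\ref{sec:kmer} describes the quantity we estimate and the algorithm for estimating it.
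Section~\ref{sec:arc} proves the extrapolation lemma.
Section~\ref{sec:channels} inverts the channel and analyses the algorithm, and Section~\ref{sec:recon} deduces Theorem~\ref{thm:main}.

\section{Trace Reconstruction and \texorpdfstring{$k$}{k}-mer Estimation}\label{sec:kmer}

We take $n$ to be sufficiently large and set
\begin{equation}\label{eq:params}
k=\lceil n^{1/5}\rceil,\qquad a=k^{-2},\qquad s=\frac{6\ln n}{k},\qquad r=1-s .
\end{equation}
Thus $a\le s\le1$ and $1/n\le a^2\le k/n$.
We write $x_{<m}=x_1\cdots x_{m-1}$ and use the convention $0^0=1$.

\subsection{Sparse Markers}

A string $w\in\bits^k$ has \emph{period} $p\ge1$ if $w_j=w_{j+p}$ for all $1\le j\le k-p$.
Call $w$ \emph{aperiodic} if it has no period $p<k/2$.
Two occurrences of $w$ as a contiguous substring at distance $p$ force $w$ to have period $p$.
Hence the occurrences of an aperiodic $w$ are at least $k/2$ apart.

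\begin{lemma}[Robson~\cite{Robson}]\label{lem:robson}
For every $u\in\bits^{k-1}$, at least one of $u0$ and $u1$ is aperiodic.
\end{lemma}

\begin{proof}
Suppose that $u0$ has period $p<k/2$ and $u1$ has period $q<k/2$.
Then $u$ has both periods and $k-p-q\ge1$, so $0=u_{k-p}=u_{k-p-q}=u_{k-q}=1$, a contradiction.
\end{proof}

\subsection{The Damped \texorpdfstring{$k$}{k}-mer Estimation Problem}

In $k$-mer estimation~\cite{MS,Rub24}, one asks for a smoothed record of where a marker $w\in\bits^k$ occurs in $x$.
We will need only one number, which discounts occurrences by their distance past a given position $m$:
\[
S(w,m)=\sum_{\substack{m\le l\le n\\ x_{l-k+1}\cdots x_l=w}} r^{\,l-m}.
\]

\begin{theorem}[Damped $k$-mer Estimation]\label{thm:kmer}
Given $w\in\bits^k$, an index $k\le m\le n$, the prefix $x_{<m}$, and $N=\exp(O(k\log^2n))$ traces of $x$, Algorithm~\ref{alg} returns a number within $4/n$ of $S(w,m)$ with probability at least $1-n^{-2}$.
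\end{theorem}

The map $\Psi$, the constant $\beta$ and the matrices used by the algorithm are defined in Section~\ref{sec:channels}.

\begin{algorithm}[ht]
\caption{Damped $k$-mer Estimation}\label{alg}
\KwIn{marker $w$, index $m$, prefix $x_{<m}$, traces $\wt x^1,\dots,\wt x^N$}
Let $(z_i,c_i)_i$ be the nodes and weights of Lemma~\ref{lem:arc} for the parameters $(a,s,n^{-2})$\;
Let $(\omega_j,d_j)_j$ be those for the parameters $(\beta,1,n^{-k-1})$, and put $y_j=(1-\beta)\omega_j$\;
\ForEach{pair $(i,j)$}{
  Let $B$ be the pair~\eqref{eq:B} for $(z,y)=(z_i,y_j)$, and let $A=\Psi(B)$\;
  $\Delta_{ij}\gets n^k\Bigl[\frac1N\sum_{t=1}^N A(\wt x^t)-B(x_{<m})\Bigr]_{0,k}$\;
}
\Return the real part of $Z=\sum_{i,j}c_i\,d_j\,z_i^{-m}\Delta_{ij}$\;
\end{algorithm}

\section{Extrapolation from an Arc}\label{sec:arc}

Let $\Gamma_a=\{e^{\ii\theta}:\abs\theta\le\pi a\}$.
We show that a decaying geometric sequence is close to a combination of low frequencies with moderate weights.
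In this section only, $a$ and $s$ are free parameters.

\begin{lemma}\label{lem:arc}
For parameters $(a,s,\varepsilon)$ with $0<a\le s\le1$ and $0<\varepsilon\le1$, there are explicit nodes $\omega_j\in\Gamma_a$ and complex weights $c_j$ such that
\[
\Bigl|\sum_jc_j\omega_j^{\,l}-(1-s)^l\Bigr|\le\varepsilon\quad(l=0,1,\dots,n),
\qquad\text{and}\qquad
\sum_j\abs{c_j}\le\Bigl(\frac2{\varepsilon s}\Bigr)^{O(s/a)} .
\]
The number of nodes is at most $J=n+2D+1$, where $D=\lceil 6sa^{-2}\ln(2/(\varepsilon s))\rceil$.
\end{lemma}

\begin{proof}
Put $r=1-s$ and $\gamma=\sqrt{1+a^2}$.
The Chebyshev polynomial
\begin{equation}\label{eq:cheb}
T_{2D}(X)=\tfrac12\bigl(X+\sqrt{X^2-1}\bigr)^{2D}+\tfrac12\bigl(X-\sqrt{X^2-1}\bigr)^{2D}
\end{equation}
is even, has degree $2D$, is bounded by $1$ in absolute value on $[-1,1]$, and increases on $[1,\infty)$.
Therefore
\[
Q(z)=z^D\,T_{2D}\Bigl(\gamma\,\frac{1+z}{2\sqrt z}\Bigr)
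\]
is a polynomial of degree at most $2D$.

\emph{Size of $Q$ on the circle.}
For $\abs\theta\le\pi$ we have $\abs{Q(e^{\ii\theta})}=\abs{T_{2D}(\gamma\cos(\theta/2))}$.
This is always at most $T_{2D}(\gamma)\le(\gamma+a)^{2D}\le e^{2aD}$.
Outside $\Gamma_a$ it is at most $1$, because there $\tan(\abs\theta/2)\ge a$, and so $\gamma\cos(\theta/2)\le1$.

\emph{Size of $Q$ at $r$.}
By~\eqref{eq:cheb}, $Q(r)=\frac12(\alpha_+^{2D}+\alpha_-^{2D})$ for the real numbers
\[
\alpha_\pm=\tfrac12\Bigl(\gamma(1+r)\pm\sqrt{s^2+a^2(1+r)^2}\Bigr).
\]
Since $a\le s$, we have $\alpha_+\ge1+\frac12(\sqrt{s^2+a^2}-s)\ge1+a^2/(6s)$.
As $(1+t)^2\ge e^t$ on $[0,1]$, it follows that
\[
Q(r)\ge\tfrac12\,e^{a^2D/(6s)}\ge\frac1{\varepsilon s}.
\]

\emph{Interpolation.}
Let $\omega_j$ range over all $J$th roots of unity.
By discrete Fourier inversion, every polynomial $P$ of degree less than $J$ satisfies
\[
P(r)=\sum_j\lambda_jP(\omega_j),\qquad\text{where}\quad
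\lambda_j=\frac1J\sum_{t=0}^{J-1}(r/\omega_j)^t,\qquad \sum_j\abs{\lambda_j}\le\frac1s .
\]
Taking $P(z)=z^lQ(z)$ with $0\le l\le n$ gives the exact identity
\[
r^l=\sum_jc_j\omega_j^{\,l},\qquad c_j=\lambda_jQ(\omega_j)/Q(r).
\]
Now discard the nodes outside $\Gamma_a$.
Their weights have total modulus at most $1/(sQ(r))\le\varepsilon$.
The remaining weights have total modulus at most $\varepsilon e^{2aD}\le(2/(\varepsilon s))^{O(s/a)}$.
\end{proof}

\section{Inverting Insertion-Deletion Channels}\label{sec:channels}

We use the Euclidean operator norm for matrices.
For a pair $A$, put $\norm A=\max_b\norm{A_b}$ and $\bar A=(A_0+A_1)/2$.
The symbol $I$ also denotes the pair $(I,I)$.

We first record a bound on the length of a trace.
A basic channel turns each bit into a word whose length has generating function $\delta+(1-\delta)t$, or $(1-\eta)t/(1-\eta t)$, or $t$.
Hence $\E\,t^{\abs{\mcC(u)}}=G(t)^{\abs u}$ for $t\ge1$ close to $1$, where $G$ is a composition of such functions.
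Since $G$ is smooth near $1$ and $G(1)=1$, there is a constant $t_0>1$ such that
\begin{equation}\label{eq:length}
\E\,t^{\abs{\mcC(u)}}\le\exp\bigl(O((t-1)\abs u)\bigr)\qquad(1\le t\le t_0).
\end{equation}

\subsection{The Inverse Map}

\begin{lemma}\label{lem:invert}
There are a constant $\kappa>0$ and an explicit map $\Psi$, defined on pairs $B$ of any dimension with $\norm{B-I}\le\kappa$, that have the following properties.
\begin{enumerate}
\item[(a)] The pair $A=\Psi(B)$ satisfies $\E A(\mcC(u))=B(u)$ for every string $u$.
\item[(b)] $\Psi$ is Lipschitz, with a constant independent of the dimension.
\item[(c)] $\Psi(\Lambda,\Lambda)=(h(\Lambda),h(\Lambda))$ for diagonal $\Lambda$, where $h$ is a fixed real rational function with $h(1)=1$ and $h'(1)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\mcC$ be a basic channel.
It replaces the bits of $u$ by independent words, so (a) holds as soon as $\E A(\mcC(b))=B_b$ for $b=0,1$.
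The table gives this expectation and the solution $A$.
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{l|c|c|c}
&\E A(\mcC(b))&A_b=\Psi(B)_b&h(v)\\\hline
\text{deletion}&\delta I+(1-\delta)A_b&\dfrac{B_b-\delta I}{1-\delta}&\dfrac{v-\delta}{1-\delta}\\
\text{symmetry}&(1-\sigma)A_b+\sigma A_{1-b}&\dfrac{(1-\sigma)B_b-\sigma B_{1-b}}{1-2\sigma}&v\\
\text{insertion}&(1-\eta)(I-\eta\bar A)^{-1}A_b&\bigl((1-\eta)I+\eta\bar B\bigr)^{-1}B_b&\dfrac v{1-\eta+\eta v}
\end{array}
\]
The first two rows are immediate, and their maps $\Psi$ are affine.

For insertions, the expectation is the series $\sum_{j\ge0}(1-\eta)\eta^j\bar A^jA_b$, which converges absolutely when $A$ is close to $I$.
Let $M=(1-\eta)I+\eta\bar B$ and $A_b=M^{-1}B_b$.
Then $I-\eta\bar A=M^{-1}(M-\eta\bar B)=(1-\eta)M^{-1}$, so the expectation is $MA_b=B_b$.
For $\norm{B-I}\le1/2$ we have $\norm{M^{-1}}\le2$, and (b) follows from the identity $M_1^{-1}-M_2^{-1}=M_1^{-1}(M_2-M_1)M_2^{-1}$.
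Property (c) is visible in the table.

Now let $\mcC=\mcC_L\circ\cdots\circ\mcC_1$, and let $\Psi_i$ be the map for $\mcC_i$.
Put $A^{(0)}=B$, $A^{(i)}=\Psi_i(A^{(i-1)})$ and $\Psi(B)=A^{(L)}$.
Each $\Psi_i$ is Lipschitz and fixes $I$, so for small $\kappa$ all of these pairs are defined and as close to $I$ as we wish.
Properties (b) and (c) are preserved under composition.
If $u^{(i)}$ is the string after the first $i$ channels, the basic case gives
\[
\E\bigl[A^{(i)}(u^{(i)})\mid u^{(i-1)}\bigr]=A^{(i-1)}(u^{(i-1)}).
\]
By~\eqref{eq:length}, $A^{(L)}(u^{(L)})$ is integrable, so the tower property yields (a).
\end{proof}

\subsection{Counting Subsequences}

Fix $w\in\bits^k$.
An \emph{embedding} of $w$ in a string $u$ is a sequence $l_1<\dots<l_k$ with $u_{l_i}=w_i$ for all $i$.
It \emph{ends} at $l=l_k$ and has $g=l_k-l_1-(k-1)$ \emph{gaps}.
The embeddings with $g=0$ are the contiguous occurrences of $w$.
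Define
\[
F_u(z,y)=\sum_{\text{embeddings of $w$ in $u$}}z^{\,l}y^{\,g}.
\]

Index rows and columns by $0,\dots,k$.
Let $U_b$ have a $1$ in position $(i-1,i)$ whenever $w_i=b$, and zeros elsewhere, so that $\norm{U_b}\le1$.
Set
\begin{equation}\label{eq:B}
B_b=\Lambda+\frac zn\,U_b,\qquad\Lambda=\diag(z,\,zy,\dots,zy,\,1).
\end{equation}
The entry $B(u)_{0,k}$ is a sum over walks from $0$ to $k$ that stay put or advance by one at each letter of $u$.
The positions at which such a walk advances form an embedding.
The walk stays $l_1-1$ times at $0$ and $g$ times at intermediate states, so its weight is $z^{l_1-1}(zy)^g(z/n)^k=n^{-k}z^{\,l}y^{\,g}$.
Thus
\begin{equation}\label{eq:F}
F_u(z,y)=n^k\,B(u)_{0,k}.
\end{equation}

\begin{claim}\label{clm:estimator}
There is a constant $\beta\in(0,1)$ such that, for all $z\in\Gamma_a$ and $y\in(1-\beta)\Gamma_\beta$, the pair $A=\Psi(B)$ is defined and the random variable $X=n^kA(\mcC(x))_{0,k}$ satisfies
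\[
\E X=F_x(z,y),\qquad \E\abs X^2\le n^{O(k)} .
\]
\end{claim}

\begin{proof}
For large $n$ we have $\abs{z-1}\le\pi a\le5\beta$ and $\abs{zy-1}\le\beta+\pi\beta+\pi a\le5\beta$.
So $\norm{B-I}\le5\beta+1/n\le\kappa$ if $\beta$ is small.
The formula for $\E X$ is then Lemma~\ref{lem:invert}(a) together with~\eqref{eq:F}.

Near $v=1$, Taylor expansion gives
\[
\abs{h(v)}^2=1+2h'(1)\re(v-1)+O(\abs{v-1}^2).
\]
Since $\re(z-1)\le0$, we get $\abs{h(z)}\le1+O(a^2)$.
Since $\re(zy-1)\le-\beta$, we get $\abs{h(zy)}^2\le1-2h'(1)\beta+O(\beta^2)\le1$ if $\beta$ is small.
By parts (b) and (c) of Lemma~\ref{lem:invert},
\[
\norm A\le\norm{h(\Lambda)}+O(1/n)\le1+O(a^2).
\]
Now~\eqref{eq:length} gives $\E\abs X^2\le n^{2k}\,\E\,(1+O(a^2))^{2\abs{\mcC(x)}}\le n^{2k}e^{O(a^2n)}$, and $a^2n\le k$.
\end{proof}

The population recovery bound, which is not used later, comes from the same matrices.

\begin{proof}[Proof of Theorem~\ref{thm:pop}]
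Take a marker $w$ of length $n$, and let $B_b=I+\tau U_b$ for a small constant $\tau>0$.
Then $B(x)_{0,n}=\tau^n$ if $x=w$, and it is $0$ for all other $x\in\bits^n$.
So with $A=\Psi(B)$, the statistic $\tau^{-n}A(\wt x)_{0,n}$ of a trace $\wt x$ is an unbiased estimator of the probability of $w$.
Its second moment is $e^{O(n)}$ by~\eqref{eq:length}, since $\norm A\le1+O(\tau)$.
Averaging over $e^{O(n)}\varepsilon^{-2}$ traces makes the expected error, summed over all $2^n$ markers, at most $\varepsilon/n$.
Apply Markov's inequality and output a distribution nearest to the estimates in $\ell_1$.
\end{proof}

\subsection{Analysis of the \texorpdfstring{$k$}{k}-mer Estimation Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:kmer}]
Let $\varphi(l)=\sum_ic_iz_i^{\,l}$ and $\psi(g)=\sum_jd_jy_j^{\,g}$.
By Lemma~\ref{lem:arc}, for all integers $0\le l,g\le n$,
\begin{equation}\label{eq:weights}
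\abs{\varphi(l)-r^l}\le n^{-2},\qquad\abs{\psi(g)-0^g}\le n^{-k-1}.
\end{equation}
The same lemma gives $\sum_i\abs{c_i}\le\exp(O(k\log^2n))$, because $s/a=6k\ln n$, and it gives $\sum_j\abs{d_j}\le n^{O(k)}$.

\emph{Bias.}
By Claim~\ref{clm:estimator} and~\eqref{eq:F}, $\E\Delta_{ij}=F_x(z_i,y_j)-F_{x_{<m}}(z_i,y_j)$.
The subtraction removes exactly the embeddings that end before $m$.
Hence
\[
\E Z=\sum_{\substack{\text{embeddings of $w$ in $x$}\\\text{with }l\ge m}}\varphi(l-m)\,\psi(g).
\]
There are at most $n^k$ terms, and $\abs{\varphi(l-m)}\le2$ in each.
By~\eqref{eq:weights}, replacing $\psi(g)$ with $0^g$ changes the sum by at most $2/n$.
This leaves only the contiguous occurrences, of which there are at most $n$.
Replacing $\varphi(l-m)$ with $r^{l-m}$ now changes the sum by at most $1/n$ and turns it into $S(w,m)$.
So $\abs{\E Z-S(w,m)}\le3/n$.

\emph{Variance.}
By Claim~\ref{clm:estimator}, each $\Delta_{ij}$ has standard deviation at most $n^{O(k)}/\sqrt N$.
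Since $\abs{z_i}=1$, the triangle inequality in $L^2$ bounds the standard deviation of $Z$ by
\[
\sum_i\abs{c_i}\cdot\sum_j\abs{d_j}\cdot\frac{n^{O(k)}}{\sqrt N}\le\frac{\exp(O(k\log^2n))}{\sqrt N}.
\]
This is at most $n^{-2}$ for a suitable $N=\exp(O(k\log^2n))$.
By Chebyshev's inequality, $\abs{Z-\E Z}\le1/n$ with probability at least $1-n^{-2}$.
\end{proof}

\section{Efficient Trace Reconstruction Algorithm}\label{sec:recon}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large and that the first half of $x$ is known.
Indeed, we can prepend a known block of zeros to $x$, at least as long as $x$, and prepend a simulated trace of that block to every trace.
We recover the remaining bits from left to right.

Suppose that $x_{<m}$ is known, where $m\ge k$.
By Lemma~\ref{lem:robson}, we can choose a bit $b$ for which $w=x_{m-k+1}\cdots x_{m-1}\,b$ is aperiodic.
If $x_m=b$, then an occurrence of $w$ ends at $m$, and so $S(w,m)\ge1$.
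If $x_m\ne b$, then the first occurrence counted by $S(w,m)$, if any, ends after $m$, and all the others end after $m+k/2$.
In that case
\[
S(w,m)\le r+nr^{k/2}\le1-s+ne^{-sk/2}=1-s+n^{-2}.
\]
Run Algorithm~\ref{alg} on fresh traces, and declare that $x_m=b$ exactly when its output exceeds $1-s/2$.
Since $s/2>6/n$, Theorem~\ref{thm:kmer} shows that this decision is correct with probability at least $1-n^{-2}$, even if the output carries a further rounding error of $1/n$.
By a union bound, all bits are correct with probability at least $1-1/n$.
We have used at most $nN=\exp(O(n^{1/5}\log^2n))$ traces.

To bound the runtime, abort if any trace is longer than $n^2$.
By~\eqref{eq:length} and Markov's inequality, this has probability at most $nN\,e^{O(n)}t_0^{-n^2}=o(1/n)$.
Both calls to Lemma~\ref{lem:arc} have $J=O(n)$, and $\Psi$ consists of $O(1)$ matrix operations, so the algorithm performs $\poly(n)$ arithmetic operations per trace.
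All quantities have modulus at most $2^{\poly(n)}$, and all inverses taken have norm $O(1)$.
So $\poly(n)$ bits of precision keep the rounding error below $1/n$, and the total time is $\poly(n)\cdot N$.
\end{proof}

\section{Discussion}

The exponent $1/5$ balances three costs.
Their logarithms are, up to logarithmic factors, $k$ for recognising the marker, $a^2n$ for inverting the channel on the arc, and $s/a\approx1/(ak)$ for extrapolating from the arc.

Lemma~\ref{lem:arc} also explains why Chase's polynomial theorem is not needed: it implies a bound of the same kind at once.
Let $p(z)=1-\xi z^d+\sum_{j=k}^np_jz^j$, with $\xi\in\{0,1\}$, $1\le d<k$ and $\abs{p_j}\le1$.
Then $\abs{p(r)}\ge s-n^{-5}$, while the weights $c_i$ reproduce $p(r)$ from the values $p(z_i)$ to within $2/n$.
Hence $\max_{\Gamma_a}\abs p\ge\exp(-O(k\log^2n))$.

We have not improved the exponent $1/5$.
It would be interesting to know whether Lemma~\ref{lem:invert}, which applies to every matrix product close to the identity, can carry the quasipolynomial bounds of~\cite{BVW,OAI} over to composite channels.

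\end{document}
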